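\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Sscr}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\setlist{itemsep=0.1em,topsep=0.3em}

\title{A Short Reduction from Path TSP to TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub, Vygen, and Zenklusen proved that every $\alpha$-approximation algorithm for the Traveling Salesman Problem (TSP) can be turned into an $(\alpha+\epsilon)$-approximation algorithm for its path version. We give a short and elementary proof of their theorem in full strength. The reduction is strongly polynomial and calls the given algorithm only on induced subgraphs of the input, so it also applies to unit-length graphs. The same proof gives their extension to $\Phi$-TSP.

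As in Li's recent reduction for the asymmetric problem, the algorithm is a single dynamic program. Our new ingredient is a decomposition lemma. It splits any weighted graph into a sequence of parts such that boundedly many edges cross at each point of the sequence, and such that the boundary vertices of the parts can be joined inside their parts by trees of negligible total length. The lemma follows from shortest-path trees and the pigeonhole principle. It replaces both the boosting scheme of the original proof and the amortized analysis of Li's proof.
\end{abstract}

\section{Introduction}

An instance of the Traveling Salesman Problem (TSP) is a connected undirected graph $G=(V,E)$ with lengths $\ell:E\to\mathbb{R}_{\ge0}$, and the goal is a shortest closed walk that visits every vertex. In Path TSP, the walk must instead lead from a given vertex $s$ to a given vertex $t$. The special cases with $\ell\equiv1$ are known as Graph TSP and Graph Path TSP.

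For a long time, prescribing the two ends seemed to make approximation harder. The algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} has ratio $3/2$ for TSP, whereas its natural adaptation to paths only achieves $5/3$~\cite{Hoo91}. A series of papers starting with An, Kleinberg, and Shmoys~\cite{AKS15} narrowed this gap, until Traub and Vygen~\cite{TV19} reached $3/2+\epsilon$ and Zenklusen~\cite{Zen19} reached $3/2$. Traub, Vygen, and Zenklusen~\cite{TVZ22} then showed that \emph{every} approximation ratio for TSP transfers to Path TSP, up to an arbitrarily small loss. Their theorem carries both the better-than-$3/2$ ratio of Karlin, Klein, and Oveis Gharan~\cite{KKO21} and the ratio $7/5$ of Seb\H{o} and Vygen~\cite{SV14} for Graph TSP over to paths.

We know of three proofs of this theorem. The original one~\cite{TVZ22} obtains a $4$-approximation for a more general problem, $\Phi$-TSP, by iterative rounding, and improves this ratio in a constant number of boosting steps. Each step runs two algorithms. One guesses long edges and calls the TSP algorithm. The other is a dynamic program over the support of a dual solution of the $T$-join LP, and it calls the algorithm of the preceding step. The second proof, in the book of Traub and Vygen~\cite[Chapter~16]{TV25}, works with Multi-Path TSP and retains the boosting scheme.

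The third proof is a by-product of Li's recent reduction for the asymmetric problem~\cite{Li26}, and it is the closest to ours. Li does away with boosting: one dynamic program runs over the vertex sets that a known approximate solution enters only a few times. The difficulty then lies in proving that these sets yield a good partition of $V$. Li bounds the error in a part by its diameter times the number of times the optimum enters it, and divides parts until the total error is covered by an allowance that grows with the length of the optimum edges between parts. To keep the number of crossings bounded during this process, an amortized argument pays for each increase with the length of the newly separated edges. This suggests the following question.
\begin{center}
Can the theorem be proved with neither boosting nor amortization?
\end{center}
We show that it can. In an undirected graph, a constant number of identical rounds of cutting, followed by the pigeonhole principle, produces the required partition.

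\subsection{Our results}

We give a self-contained proof of the main theorem of~\cite{TVZ22}, in the following form.

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$ and $\epsilon>0$ be constants, and let $\Ascr$ be an $\alpha$-approximation algorithm for TSP. Then Path TSP has an $(\alpha+\epsilon)$-approximation algorithm that, on an instance $(G,\ell,s,t)$ with $n$ vertices, makes $n^{O(1)}$ calls to $\Ascr$, all on induced subgraphs of $(G,\ell)$, and otherwise runs in strongly polynomial time.
\end{theorem}

Since the calls leave the edge lengths unchanged, the other consequences drawn in~\cite{TVZ22} follow at once.

\begin{corollary}
For every $\epsilon>0$, a (strongly) polynomial $\alpha$-approximation algorithm for TSP or Graph TSP yields a (strongly) polynomial $(\alpha+\epsilon)$-approximation algorithm for Path TSP or Graph Path TSP, respectively. In particular, by~\cite{SV14}, Graph Path TSP can be approximated within $7/5+\epsilon$ in polynomial time.
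\end{corollary}

Our proof also gives the more general result of~\cite{TVZ22} on $\Phi$-TSP with bounded interfaces (Theorem~\ref{thm:phi}). Its only algorithmic tools are minimum spanning trees and shortest $T$-joins. It uses no linear program, no initial approximation algorithm, and no guessing of long edges, and unit-length graphs need no separate treatment.

Several ideas are borrowed. The overall design, with one dynamic program over the sets that have a small boundary in a reference solution and a refinement that takes place only in the analysis, is that of Li~\cite{Li26}. Earlier, Zenklusen~\cite{Zen19} ran a dynamic program over the small cuts of an LP solution, and Karger~\cite{Kar00} described cuts by the few tree edges they contain. Cutting along distances goes back, in this context, to Blum et al.~\cite{BCK07} and Traub and Vygen~\cite{TV18}, and our Lemma~\ref{lem:balls} is a relative of the estimate for $T$-joins in~\cite[Section~5.1]{TVZ22}. The table of our dynamic program is the usual one for tours in graphs of small width (see, e.g.,~\cite{CS03} and the interfaces of~\cite{TVZ22}), and the pigeonhole step is in the spirit of Baker's shifting technique~\cite{Bak94}. Our contribution is the Decomposition Lemma (Lemma~\ref{lem:decomposition}), with its short proof, and the observation that it suffices for the reduction.

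\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} explains the approach and splits Theorem~\ref{thm:main} into an existence statement and an algorithmic statement, which are proved in Sections~\ref{sec:existence} and~\ref{sec:dp}. Section~\ref{sec:main} combines the two and treats $\Phi$-TSP. Section~\ref{sec:conclusions} closes with some questions.

\section{Preliminaries}\label{sec:prelim}

Let $(G,\ell,s,t)$ be an instance of Path TSP, where $G=(V,E)$ is simple and connected and $n=|V|$. We assume $s\ne t$, as otherwise we can just call $\Ascr$, and we write $I:=\{s,t\}$.

Edge sets are multi-sets. Cardinalities and lengths count multiplicities, and $+$ and $-$ add and subtract multiplicities. For an edge set $F$ and $W\subseteq V$, let $F[W]$ consist of the edges of $F$ with both ends in $W$, and $\delta_F(W)$ of those with exactly one end in $W$. Let $\odd(F)$ be the set of vertices of odd degree in $F$. We say that $F$ \emph{links} two vertices if they lie in the same component of $(V,F)$, and that $W$ is \emph{$F$-connected} if $F[W]$ links all vertices of $W$.

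A \emph{tour} of the induced subgraph $G[W]$ is an edge set $F\subseteq E[W]$ that links all vertices of $W$ and has $\odd(F)=\emptyset$. An \emph{$s$-$t$ tour} is an edge set $F$ that links all vertices of $V$ and has $\odd(F)=\{s,t\}$. By Euler's theorem, these are the edge sets of the walks sought in TSP and Path TSP. We fix a shortest $s$-$t$ tour $\OPT$ and a minimum spanning tree $M$ of $G$. Clearly $\ell(M)\le\ell(\OPT)$.

A \emph{$T$-join} is an edge set $J$ with $\odd(J)=T$. If $|T|$ is even, every tree through the vertices of $T$ contains a $T$-join: pair up $T$ and take the symmetric difference of the corresponding tree paths. In a connected graph with nonnegative lengths, a shortest $T$-join can be computed in strongly polynomial time~\cite{EJ73}; see also~\cite[Chapter~29]{Sch03}.

The \emph{terminals} of $W$ with respect to an edge set $H$ are the vertices in
\[
B_H(W):=\{v\in W:\ v\in I\text{ or $v$ is an end of an edge in }\delta_H(W)\}.
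\]

\begin{lemma}\label{lem:terminals}
Let $R$ be an $s$-$t$ tour and $W\subseteq V$. Then $\odd(R[W])\subseteq B_R(W)$, and $R[W]$ links every vertex of $W$ to a vertex of $B_R(W)$.
\end{lemma}
\begin{proof}
A vertex of $W\setminus B_R(W)$ has even degree in $R$, and all its edges in $R$ belong to $R[W]$. This gives the first claim. For the second, follow a path in $R$ from the given vertex to $I$ until it first meets $B_R(W)$.
\end{proof}

An \emph{ordered partition} of a vertex set is a partition $(W_1,\dots,W_m)$ into nonempty parts, listed in a fixed order. Its \emph{prefixes} are the sets $S_i:=W_1\cup\dots\cup W_i$ for $0\le i\le m$, and its \emph{$H$-width} is $\max_i|\delta_H(S_i)|$. It \emph{cuts} the edges whose ends lie in different parts. Every edge leaving $W_i$ leaves $S_{i-1}$ or $S_i$. Hence, if the $H$-width is at most $k$ and $k\ge|I|$, then
\begin{equation}\label{eq:few}
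|B_H(S_i)|\le 2k\qquad\text{and}\qquad|B_H(W_i)|\le 3k .
\end{equation}

\section{Overview of approach}\label{sec:overview}

\subsection{Key challenge and high-level approach}

We want to replace the portion $\OPT[W]$ of the optimum inside a set $W$ by a tour that $\Ascr$ computes in $G[W]$. The obstacle is that $\OPT[W]$ is not itself a tour, since it can have odd vertices and several components. By Lemma~\ref{lem:terminals}, however, both defects can be repaired at the terminals. If $Z$ is a tree in $G[W]$ through all terminals, then adding each edge of $Z$ once or twice makes $\OPT[W]$ a tour. So the replacement loses only $O(\alpha\,\ell(Z))$ beyond the factor $\alpha$.

We therefore look for an ordered partition of $V$ in which these trees are short in total. For a dynamic program to find it, its width must be bounded for two edge sets. Bounded $\OPT$-width lets us enumerate the edges of $\OPT$ that leave a prefix. Bounded $M$-width lets us enumerate the prefixes themselves. Both are ensured by working with $H=M+\OPT$, which has length at most $2\ell(\OPT)$.

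To obtain the partition, we repeatedly cut every part along all those balls around one of its vertices that few edges of $H$ leave. It turns out that the terminals of the part can be joined by a tree that is hardly longer than the set of edges we have just cut. No edge is cut twice, so one of the first $r$ rounds cuts at most a $1/r$ fraction of $\ell(H)$, and the partition \emph{before} that round is the one we need. The number of terminals per part may grow geometrically from round to round. This does no harm, because a tree pays for each cut edge only once, however many terminals use it.

\subsection{Block tours}

For every nonempty $W\subseteq V$ with $G[W]$ connected, let $\Ascr(W)$ be the tour that $\Ascr$ returns on $G[W]$; it is empty if $|W|=1$. By deleting pairs of copies, we may assume that it uses no edge more than twice. For $T\subseteq W$ with $|T|$ even, fix a shortest $T$-join $J(W,T)$ in $G[W]$. We call
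\[
Q(W,T):=\Ascr(W)+J(W,T)
\]
a \emph{block} of $W$. It links all vertices of $W$, and its set of odd vertices is $T$.

\begin{definition}[block tour]
An $s$-$t$ tour $R$ is a \emph{$k$-block tour} if $V$ has an ordered partition of $(M+R)$-width at most $k$ such that $R[W]$ is a block of $W$ for every part $W$.
\end{definition}

\subsection{Proof outline of Theorem~\ref{thm:main}}

The reduction rests on two statements. The first says that some block tour is short.

\begin{theorem}\label{thm:existence}
Let $r$ be a positive integer and $k=|I|\cdot(10r)^r$. There is a $k$-block tour of length at most $(1+12/r)\cdot\alpha\cdot\ell(\OPT)$.
\end{theorem}

The second says that we can compete with all block tours.

\begin{theorem}\label{thm:dp}
For every integer $k\ge|I|$, one can compute an $s$-$t$ tour that is no longer than any $k$-block tour, using $n^{O(k)}$ calls to $\Ascr$ on induced subgraphs of $G$ and $n^{O(k)}$ further operations. For fixed $k$, this further work is strongly polynomial.
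\end{theorem}

\section{Existence of a short block tour}\label{sec:existence}

The constructions in this section serve only the analysis, so they may depend on $\OPT$.

\subsection{Cutting along distances}

\begin{lemma}\label{lem:balls}
Let $(W,H)$ be a connected multigraph with nonnegative edge lengths $\ell$, let $B\subseteq W$, and let $K>0$. Then there are an ordered partition of $W$ of $H$-width at most $K$ and a tree $Z\subseteq H$ through all vertices of $B$ such that
\[
\ell(Z)\le\ell(D)+\frac{|B|}{K}\cdot\ell(H),
\]
where $D$ is the set of edges of $H$ that the partition cuts.
\end{lemma}
\begin{proof}
Fix $u\in W$, let $d(v)$ be the distance from $u$ to $v$ in $(W,H)$, and let $L_\rho:=\{v\in W:d(v)\le\rho\}$. Call a radius $\rho\ge0$ \emph{thin} if $|\delta_H(L_\rho)|\le K$, and \emph{thick} otherwise. The balls $L_\rho$ of thin radius form a chain that ends with $W$. We take them as the nonempty prefixes of our partition, which then has $H$-width at most $K$.

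An edge $e=\{v,w\}$ of $H$ with $d(v)\le d(w)$ leaves $L_\rho$ exactly when $\rho$ lies in the interval $[d(v),d(w))$, whose length is at most $\ell(e)$. Thus $\int_0^\infty|\delta_H(L_\rho)|\,\mathrm{d}\rho\le\ell(H)$, and the thick radii have measure at most $\ell(H)/K$.

Let $P$ be a shortest path in $(W,H)$ that starts at $u$. The intervals of its edges are disjoint, and the interval of each $e\in P$ has length exactly $\ell(e)$. If $e\notin D$, this interval contains only thick radii. Hence the edges of $P$ outside $D$ have total length at most $\ell(H)/K$. Now let $Z$ be the union of the $|B|$ paths from $u$ to the vertices of $B$ in a shortest-path tree rooted at $u$. The edges of $Z$ in $D$ have length at most $\ell(D)$, and the others have length at most $|B|\cdot\ell(H)/K$.
\end{proof}

\subsection{Finding a suitable partition}

\begin{lemma}[Decomposition Lemma]\label{lem:decomposition}
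Let $H$ be an edge set and $r$ a positive integer. Then $V$ has an ordered partition $\Pscr$ of $H$-width at most $|I|\cdot(10r)^r$ into $H$-connected parts, and each part $W$ has a tree $Z_W\subseteq H[W]$ through all vertices of $B_H(W)$, such that
\[
\sum_{W\in\Pscr}\ell(Z_W)\le\frac2r\cdot\ell(H).
\]
\end{lemma}
\begin{proof}
We first observe how the width behaves under refinement.
\begin{itemize}
\item[$(*)$] If $(W_1,\dots,W_m)$ has $H$-width at most $k$, and every $W_i$ is replaced by an ordered partition of $W_i$ of $H[W_i]$-width at most $K$, then the result has $H$-width at most $2k+K$.
\end{itemize}
Indeed, a new prefix has the form $S_{i-1}\cup U$, where $U$ is a prefix of the partition of $W_i$. An edge of $H$ that leaves it lies in $\delta_H(S_{i-1})$, in $\delta_H(S_i)$, or in $\delta_{H[W_i]}(U)$.

Let $k_j:=|I|\cdot(10r)^j$. We construct ordered partitions $\Pscr_0,\dots,\Pscr_r$ of $V$, each refining the previous one, such that $\Pscr_j$ has $H$-connected parts and $H$-width at most $k_j$. Let $\Pscr_0$ consist of the components of $(V,H)$.

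Given $\Pscr_j$, apply Lemma~\ref{lem:balls} to $(W,H[W])$ for each part $W$, with $B=B_H(W)$ and $K=3rk_j$. By~\eqref{eq:few} we have $|B|/K\le1/r$. So we obtain ordered partitions of the parts, and trees $Z_W$ with
\begin{equation}\label{eq:round}
\sum_{W\in\Pscr_j}\ell(Z_W)\le\ell(D_j)+\frac1r\cdot\ell(H),
\end{equation}
where $D_j$ is the set of edges of $H$ cut by these partitions. Replace every part by its partition. By~$(*)$, the $H$-width is now at most $2k_j+3rk_j\le5rk_j$. Then split every new part $U$ into the components of $(U,H[U])$, in any order, and call the result $\Pscr_{j+1}$. By~$(*)$ with $K=0$, its $H$-width is at most $10rk_j=k_{j+1}$.

The edges of $D_j$ are cut by $\Pscr_{j+1}$ but not by $\Pscr_j$. Therefore $D_0,\dots,D_{r-1}$ are disjoint, and $\ell(D_j)\le\ell(H)/r$ for some $j$. For this $j$, inequality~\eqref{eq:round} shows that $\Pscr:=\Pscr_j$ is as required.
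\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

Apply Lemma~\ref{lem:decomposition} to $H:=M+\OPT$. Consider a part $W$, and let $T_W:=\odd(\OPT[W])$. By Lemma~\ref{lem:terminals}, we have $T_W\subseteq B_\OPT(W)\subseteq B_H(W)$, so the tree $Z_W$ contains a $T_W$-join $J_W$. The edge set
\[
\OPT[W]+J_W+(Z_W-J_W)+(Z_W-J_W)
\]
has no odd vertices. It links all vertices of $W$, because $\OPT[W]$ links each of them to $B_\OPT(W)$ by Lemma~\ref{lem:terminals}, and $Z_W$ links the vertices of $B_\OPT(W)$. It is thus a tour of $G[W]$, of length at most $\ell(\OPT[W])+2\ell(Z_W)$. Consequently,
\[
\ell(Q(W,T_W))\le\alpha\bigl(\ell(\OPT[W])+2\ell(Z_W)\bigr)+\ell(J_W)\le\alpha\,\ell(\OPT[W])+3\alpha\,\ell(Z_W).
\]

Obtain $R$ from $\OPT$ by replacing $\OPT[W]$ with $Q(W,T_W)$ in every part $W$. Then $\odd(R)=\odd(\OPT)$. Since a block links all vertices of its part, $R$ links any two vertices that $\OPT$ links. So $R$ is an $s$-$t$ tour. The edges between parts have not changed, so the partition has $(M+R)$-width at most $k$, and $R$ is a $k$-block tour. Finally, $\ell(H)\le2\ell(\OPT)$ gives
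\[
\ell(R)\le\alpha\,\ell(\OPT)+3\alpha\cdot\frac2r\cdot\ell(H)\le\Bigl(1+\frac{12}r\Bigr)\alpha\,\ell(\OPT).\tag*{$\square$}
\]

\section{Assembling blocks by dynamic programming}\label{sec:dp}

We build tours one block at a time. Of all partial solutions that look the same from the outside, we keep only a shortest one.

\subsection{Exchanging partial solutions}

\begin{definition}[piece, type]
A \emph{piece} is a triple $(S,B,F)$ with $B\subseteq S\subseteq V$ and $F\subseteq E[S]$ such that $\odd(F)\subseteq B$ and $F$ links every vertex of $S$ to a vertex of $B$. Its length is $\ell(F)$. Its \emph{type} consists of $S$, $B$, $\odd(F)$, and the partition of $B$ into the classes of vertices linked by $F$.
\end{definition}

Lemma~\ref{lem:terminals} says that $(S,B_R(S),R[S])$ is a piece for every $s$-$t$ tour $R$ and every $S\subseteq V$.

\begin{lemma}\label{lem:exchange}
Let $R$ be an $s$-$t$ tour, $S\subseteq V$, and $B=B_R(S)$. If $(S,B,F)$ is a piece of the same type as $(S,B,R[S])$, then $R':=R-R[S]+F$ is an $s$-$t$ tour.
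\end{lemma}
\begin{proof}
Clearly $\odd(R')=\odd(R)$. Call the vertices of $S\setminus B$ \emph{inner}, and consider a path in $R$ between two vertices that are not inner. Each of its maximal subpaths with edges in $R[S]$ has both ends in $B$, and so $F$ links these ends. Hence $R'$ links any two non-inner vertices that $R$ links. Moreover, $F$ links every inner vertex to a non-inner one. Thus $R'$ links all vertices.
\end{proof}

\subsection{The dynamic program}

Let $\Sscr:=\{S\subseteq V:|\delta_M(S)|\le k\}$. The algorithm maintains a table, which retains for each type one shortest piece among those offered to it.

\begin{algo}\label{algo:dp}\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Offer the piece $(\emptyset,\emptyset,\emptyset)$ to the table.
\item For each nonempty $S\in\Sscr$, in order of increasing size, go through all choices of
\begin{itemize}
\item a piece $(S',B',F')$ in the table with $S'\subsetneq S$ such that $G[W]$ is connected, where $W:=S\setminus S'$,
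\item a multi-set $X$ of at most $k$ edges between $S'$ and $W$,
\item a set $T\subseteq W$ of even size at most $3k$, and a set $B\subseteq S$ of size at most $2k$.
\end{itemize}
Whenever $\bigl(S,\,B,\,F'+X+Q(W,T)\bigr)$ is a piece, offer it to the table.
\item Return a shortest $s$-$t$ tour among the edge sets in the table.
\end{enumerate}
\end{algo}

\subsection{Proof of Theorem~\ref{thm:dp}}

\subsubsection*{Running time}

As $M$ is a spanning tree, a set $S$ is determined by $\delta_M(S)$ and by whether $s\in S$. So $|\Sscr|\le2n^k$, and $\Sscr$ can be listed in time $n^{O(k)}$. For each $S$, there are $n^{O(k)}$ types with $|B|\le2k$ and $n^{O(k)}$ choices of $X$, $T$, and $B$. Step~2 therefore has $n^{O(k)}$ iterations. We call $\Ascr$ once for each set $W$ that occurs. Apart from that, an iteration needs one shortest $T$-join, some tests of parity and connectivity, and a comparison of two sums of edge lengths. This gives the claimed bounds.

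\subsubsection*{Correctness}

Let $R$ be a $k$-block tour (one exists, e.g., $Q(V,\{s,t\})$). Let $(W_1,\dots,W_m)$ be its partition, with prefixes $S_i$, and let $B_i:=B_R(S_i)$. We show by induction on $i$ that the final table contains a piece $(S_i,B_i,F_i)$ for which
\[
R_i:=R-R[S_i]+F_i
\]
is an $s$-$t$ tour of length at most $\ell(R)$. As $R_m=F_m$, this proves the theorem. For $i=0$, take the empty piece.

Let $i\ge1$. Let $X$ be the set of edges of $R$ between $S_{i-1}$ and $W_i$, and write $R[W_i]=Q(W_i,T)$. The width bound gives $S_i\in\Sscr$ and $|X|\le k$. By Lemma~\ref{lem:terminals} we have $T\subseteq B_R(W_i)$, so~\eqref{eq:few} gives $|T|\le3k$ and $|B_i|\le2k$. The entries for $S_{i-1}$ are final by the time $S_i$ is processed. Hence Step~2 considers the triple $(S_i,B_i,F)$ with
\[
F=F_{i-1}+X+Q(W_i,T)=R_{i-1}[S_i].
\]
The $s$-$t$ tours $R_{i-1}$ and $R$ agree outside $E[S_i]$, and so $B_i=B_{R_{i-1}}(S_i)$. By Lemma~\ref{lem:terminals}, the triple is a piece. The table thus retains a piece $(S_i,B_i,F_i)$ of the same type with $\ell(F_i)\le\ell(F)$. By Lemma~\ref{lem:exchange}, $R_i=R_{i-1}-F+F_i$ is an $s$-$t$ tour, and $\ell(R_i)\le\ell(R_{i-1})\le\ell(R)$.\hfill$\square$

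\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{algo:dp} with the constant $k:=|I|\cdot(10r)^r$, where $r:=\lceil12\alpha/\epsilon\rceil$. By Theorem~\ref{thm:existence}, some $k$-block tour has length at most $(\alpha+\epsilon)\cdot\ell(\OPT)$. By Theorem~\ref{thm:dp}, the output is no longer than that, and the calls and the running time are as claimed.
\end{proof}

We now derive the generalization proved in~\cite[Section~6]{TVZ22}. An \emph{interface} is a triple $\Phi=(I,T_\Phi,\Cscr)$, where $I\subseteq V$ is now arbitrary, $T_\Phi\subseteq I$ has even size, and $\Cscr$ is a partition of $I$. An edge set $F$ is a \emph{$\Phi$-tour} if $\odd(F)=T_\Phi$, the graph $(V,F)/I$ obtained by contracting $I$ is connected, and $F$ links any two vertices in the same class of $\Cscr$. The problem $\Phi$-TSP asks for a shortest $\Phi$-tour, if there is one. Here $G$ need not be connected.

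\begin{theorem}\label{thm:phi}
For every constant $c$, Theorem~\ref{thm:main} also holds for $\Phi$-TSP restricted to instances with $|I|\le c$.
\end{theorem}
\begin{proof}
If $G/I$ is disconnected, there is no $\Phi$-tour, and if $I=\emptyset$, the problem is TSP. Otherwise, let $M$ be the edge set of a minimum spanning tree of $G/I$, and read ``$\Phi$-tour'' for ``$s$-$t$ tour'' throughout. If Step~3 finds no $\Phi$-tour, we report that none exists. Suppose that one exists. The tree $M$ and the definition of an $s$-$t$ tour entered our argument only at the following points.
\begin{itemize}
\item We used $\ell(M)\le\ell(\OPT)$. This holds because $(V,\OPT)/I$ is connected.
\item We listed $\Sscr$ in time $n^{O(k)}$. Every component of $(V,M)$ meets $I$, so a set $S$ is determined by $\delta_M(S)$ and $S\cap I$, and $|\Sscr|\le2^{|I|}n^k$.
\item Lemma~\ref{lem:terminals} needs only that $\odd(R)\subseteq I$ and that $R$ links every vertex to $I$.
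\item The edge set $R$ in the proof of Theorem~\ref{thm:existence} has the same odd vertices as $\OPT$ and links all pairs that $\OPT$ links. So it is a $\Phi$-tour. In particular, a $k$-block tour exists for our choice of $k$.
\item In the proof of Lemma~\ref{lem:exchange}, no vertex of $I$ is inner. So $R'$ links the vertices of each class of $\Cscr$, and it links every non-inner vertex, hence every vertex, to $I$. Thus $R'$ is a $\Phi$-tour.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

The reduction from Path TSP to TSP comes down to one fact about weighted graphs, Lemma~\ref{lem:decomposition}, and a routine dynamic program. For constant $\alpha$, the exponent of our running time is $|I|\cdot(1/\epsilon)^{O(1/\epsilon)}$. We made no attempt to optimize it. Does Lemma~\ref{lem:decomposition} hold with a width that is polynomial in $r$? This would make the exponent polynomial in $1/\epsilon$.

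Our argument does not reprove Li's theorem for directed graphs~\cite{Li26}. We used that two copies of a tree suffice to repair all parities and connections at once. To restore the degree balance in a digraph, an edge may have to be used once for every terminal, and then the bound from the pigeonhole step is too weak. It would be interesting to know whether the directed case admits an equally short proof.

\end{document}
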